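\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\done}{\hfill$\Box$\par\medskip}

\title{A short proof of the Index Theorem of non-linear supersymmetry
for non-diagonalizable Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Index Theorem of Andrianov, Cannata and Sokolov compares the Jordan cells
of two intertwined Schr\"odinger operators with complex potentials. We give a
short, self-contained proof of it that uses no asymptotic expansions.
L'H\^opital's rule gives the logarithmic derivatives of formal eigenfunctions,
rough growth exponents suffice for associated functions, and the index formula
comes from computing the dimension of one vector space in two ways. The proof
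needs no bound on the second derivative of the potential, and it also covers
potentials such as $ix^3$.
\end{abstract}

\section{Introduction: setting and notation}

Two Hamiltonians with complex potentials that are intertwined by a differential
operator may have Jordan cells of different sizes at the same level (see
\cite{Sam} for examples). The Index Theorem expresses the difference through the
behavior at $\pm\infty$ of the zero-modes of the intertwining operator. It was
formulated by Andrianov, Cannata and Sokolov \cite{ACS} and proved by Sokolov
\cite[Theorem~3]{S}. The later paper \cite{S2} applies it to real potentials and
refers to \cite{ACS,S} for the proof. We know of no other proof.

Most of \cite{S} is devoted to asymptotics. A series of iterated integrals gives
two-term Liouville--Green expansions of formal eigenfunctions. Asymptotic
formulas with remainders are then derived for decaying and for growing
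associated functions of every order, separately for convergent and divergent
$\int dx/\sqrt{|V|}$. We show that the theorem follows without any of these
formulas, and we do not reprove them.

The plan is as follows. We isolate the one property of the potential that is
needed (Lemma~1). From it we obtain the logarithmic derivatives of formal
eigenfunctions (Lemma~2) and show that the associated functions normalizable at
a given infinity form a single infinite Jordan chain (Lemma~3). Intertwining
preserves both the property and the chains (Lemmas~4 and~5). The rest is linear
algebra (Lemma~6 and the Theorem in Section~6).

Three ideas are kept from \cite{S}: to use a condition at infinity that survives
first-order Darboux transformations, to build associated functions by variation
of constants, and to form zero-modes as differences of functions normalizable at
opposite infinities. The factorization in Lemma~5 and the stripping argument in
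Lemma~6 are those of \cite{AS}, in the tradition of \cite{Crum}. The conclusion
of Lemma~2 is of the classical Poincar\'e--Perron type (cf.\ \cite{H}). Lemma~3
uses Lyapunov's characteristic exponents and Landau's inequality \cite{L}, and
the final count is an elementary form of the snake lemma. Everything we need
from these sources is proved below.

\head{Definition 1} \cite{ACS,S}. A complex potential $V\in C^\infty(\mathbb R)$
is in the class $K$ if $\im V/\re V\to0$ as $x\to\pm\infty$ and, for some
$R_0,\varepsilon,C>0$ and all $\pm x\geqslant R_0$,
\begin{equation}\label{K}
\re V\geqslant\varepsilon,\qquad
\Big(\int_{\pm R_0}^x\sqrt{|V|}\Big)^2
\Big(\frac{|V'|^2}{|V|^3}+\frac{|V''|}{|V|^2}\Big)\leqslant C.
\end{equation}

\head{Definition 2.} A number $\lambda\in\mathbb C$ is {\it admissible} for $V$ at
$+\infty$ if, on some half-line $[R,+\infty)$, the potential $V$ is smooth and
$V-\lambda=p^2$, where for some $c>0$
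\begin{equation}\label{adm}
\re p\geqslant c\,(1+|p|),\qquad V'=o(|p|^3)\quad(x\to+\infty).
\end{equation}
In this case $p$ is smooth and $p'/p=V'/(2p^2)=o(\re p)$. Admissibility at
$-\infty$ is defined by the reflection $x\mapsto-x$. The same reflection
transfers Lemmas~2--5 to $-\infty$.

\head{Definition 3.} For $h=-\partial^2+V$ and $\lambda\in\mathbb C$, put
$E=\bigcup_n\ker(h-\lambda)^n$. Its nonzero elements are the {\it formal
eigenfunctions and associated functions}. The elements that are {\it normalizable}
(square integrable) near $+\infty$ form a subspace $U_\up$, and those normalizable
near $-\infty$ form a subspace $U_\dn$.

\medskip
Elements of $E$ solve linear differential equations, so they continue uniquely
from a half-line to any larger interval on which $V$ is smooth. We identify them
with their continuations.

\head{Definition 4.} A {\it chain} of length $k\leqslant\infty$ is a subspace of $E$
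with a basis $u_j$, $0\leqslant j<k$, such that $(h-\lambda)u_0=0$ and
$(h-\lambda)u_j=u_{j-1}$ for $j\geqslant1$. Such a basis is called {\it canonical}.

\medskip
If $f=\sum_{j\leqslant m}c_ju_j$ with $c_m\ne0$, then $f$ and its images under the
powers of $h-\lambda$ span the same space as $u_0,\dots,u_m$. Therefore
\begin{equation}\label{seg}
\begin{array}{c}
\mbox{every $h$-invariant subspace of a chain is spanned}\\
\mbox{by an initial segment of any canonical basis.}
\end{array}
\end{equation}

We study Hamiltonians $h^+=-\partial^2+V_1$ and $h^-=-\partial^2+V_2$ intertwined
by an operator $q^-=\sum_{j=0}^Nw_j\partial^j$ of order $N$:
\begin{equation}\label{int}
q^-h^+=h^-q^-,\qquad V_1\in C^\infty(\mathbb R),\quad V_2\in C(\mathbb R),\quad
w_j\in C^2(\mathbb R).
\end{equation}
The coefficients of $\partial^{N+1}$ in (\ref{int}) show that $w_N$ is constant,
and we take $w_N=1$. Those of $\partial^N$ then give $V_2=V_1+2w_{N-1}'$. The
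$N$-dimensional space $\ker q^-$ is invariant under $h^+$. Let ${\bf S}^+$ be the
matrix of $h^+$ on it, and let
$$P(z)=\det(z-{\bf S}^+).$$
Every $\varphi\in\ker q^-$ solves $P(h^+)\varphi=0$ and so is smooth. By Cramer's
rule for a basis of $\ker q^-$, the $w_j$ are smooth, and hence so is $V_2$. The
transposed operator $q^+=(q^-)^t=\sum_j(-\partial)^jw_j$ satisfies
$h^+q^+=q^+h^-$.

The operator $q^-$ {\it can be stripped off} if $q^-=sF(h^+)$, where $F$ is a
non-constant polynomial and $s$ is a differential operator with $sh^+=h^-s$. The
spaces of Definition~3 for $h^\pm$ are denoted by $E^\pm$, $U^\pm_\up$, $U^\pm_\dn$.

\section{Estimate on potentials of the class $K$}

\head{Lemma 1.} {\it If $V\in K$ and $\lambda\in\mathbb C\setminus(0,+\infty)$,
then $\lambda$ is admissible for $V$ at both infinities.}

\head{Proof.} Let $p$ be the principal square root of $V-\lambda$. Every sequence
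of points tending to $\pm\infty$ has a subsequence of one of two kinds. Along the
first kind, $|V|\to\infty$ and $\arg V\to0$, so $\re p/(1+|p|)\to1$. Along the
second, $V$ tends to a real number $V_*\geqslant\varepsilon$. Then
$V_*-\lambda\notin(-\infty,0]$, and the same ratio again has a positive limit.
This proves the first condition in (\ref{adm}) for large $|x|$.

The integral in (\ref{K}) diverges as $x\to\pm\infty$, so $V'=o(|V|^{3/2})$. Since
$V=p^2+\lambda=O(|p|^2)$, the second condition follows. \done

\section{Logarithmic derivatives of formal eigenfunctions}

\head{Lemma 2.} {\it Let: 1) $\lambda$ be admissible for $V$ at $+\infty$;
2) $f\not\equiv0$ solve $hf=\lambda f$. Then $f$ has no zeros for large $x$, and
$f'/(pf)$ tends to $1$ or to $-1$ as $x\to+\infty$. The limit is $1$ for at least
one solution.}

\head{Proof.} Put
$$Q=\re\big(f'\,\overline{pf}\,\big),\qquad G=f'^2-p^2f^2,\qquad
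\rho=|f'|^2+|pf|^2>0.$$
The equation $f''=p^2f$ gives
$$Q'=\rho\re p+\re\big(f'\,\overline{p'f}\,\big),\qquad G'=-V'f^2.$$
Choose $R$, independently of $f$, so that $|p'/p|\leqslant\re p$ for
$x\geqslant R$. Then, by (\ref{adm}),
$$Q'\geqslant\tfrac12\rho\re p>0,\qquad
|Q|,\,|G|\leqslant\rho\leqslant2Q'/c,\qquad G'=o(Q').$$
The function $Q$ is strictly increasing, so it has a fixed sign for large $x$.
Either $Q\to+\infty$, or $Q'$ is integrable. In the latter case $Q$, $G$ and $G'$
are integrable too, which forces $Q\to0$ and $G\to0$. In both cases
l'H\^opital's rule, applied to $\re G$ and $\im G$, gives $G=o(Q)$.

For large $x$ we have $0<|Q|\leqslant|pff'|$. Hence $w=f'/(pf)$ is finite and
nonzero, and
$$\Big|w-\frac1w\Big|=\frac{|G|}{|pff'|}\leqslant\frac{|G|}{|Q|}\to0.$$
The only possible limit points of $w$ are therefore $\pm1$. As $Q=|pf|^2\re w$,
the function $w$ tends to the eventual sign of $Q$. If $f(R)=0$, then $Q(R)=0$
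and this sign is positive. \done

\section{Normalizability of formal associated functions}

\head{Lemma 3.} {\it Let $\lambda$ be admissible for $V$ at $+\infty$. Then:
1) $U_\up$ is a chain of infinite length; 2) for every $f\in U_\up$, the functions
$f'$ and $pf$ are normalizable at $+\infty$.}

\head{Proof.} By Lemma~2 there is a solution $v$ of $hv=\lambda v$ with
$v'/(pv)\to1$. Take $R$ so large that $v$ has no zeros on $[R,+\infty)$. For a
continuous function $g$ on this half-line define
$$\tau(g)=\limsup_{x\to+\infty}\frac{\ln|g(x)|}{\sigma(x)},\qquad\mbox{where}\quad
\sigma(x)=\int_R^x\re p.$$
Thus $\tau(g)\leqslant\alpha$ means that $g=O(e^{(\alpha+\delta)\sigma})$ for every
$\delta>0$, and such bounds add under multiplication. Since $\sigma'\geqslant c$,
the bound $\tau(g)\leqslant\alpha$ is inherited by $\int_R^xg$ if
$\alpha\geqslant0$ and by $\int_x^\infty g$ if $\alpha<0$. For the same reason a
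function with $\tau(g)<0$ is normalizable at $+\infty$. From $p'/p=o(\sigma')$ and
$v'/v=p+o(\sigma')$ we get
$$\tau(p)=0,\qquad\tau(V')\leqslant0,\qquad\ln|v|/\sigma\to1,\qquad\tau(v')=1.$$

{\it Step 1: a decaying chain.} The solution $u=v\int_x^\infty v^{-2}$ satisfies
$uv'-u'v=1$ and $\tau(u),\tau(u')\leqslant-1$. One solution of $(h-\lambda)f=g$
is given by
\begin{equation}\label{var}
f=u\int_R^xvg+v\int_x^Aug,\qquad f'=u'\int_R^xvg+v'\int_x^Aug.
\end{equation}
If $\tau(g)\leqslant-1$, we may take $A=+\infty$, and then
$\tau(f),\tau(f')\leqslant-1$. Starting from $u_0=u$, this produces a canonical
basis $u_0,u_1,\dots$ of an infinite chain with
$\tau(u_j),\tau(u_j')\leqslant-1$. All of $u_j$, $u_j'$, $pu_j$ are normalizable
at $+\infty$. It remains to show that the $u_j$ span $U_\up$.

{\it Step 2: a bound on all of $E$.} If $\tau(g)\leqslant1$, then (\ref{var}) with
$A=R$ gives $\tau(f),\tau(f')\leqslant1$. Adding a combination of $u$ and $v$ to
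$f$ keeps these bounds, so by induction they hold for every $f\in E$. The
identity $f''=p^2f-(h-\lambda)f$ and its derivative now give
\begin{equation}\label{all}
\tau(f),\ \tau(f'),\ \tau(f''),\ \tau(f''')\leqslant1\qquad(f\in E).
\end{equation}

{\it Step 3: interpolation.} For any smooth $g$,
\begin{equation}\label{lan}
\tau(g)<1\ \mbox{ and }\ \tau(g'')\leqslant1\quad\Longrightarrow\quad\tau(g')<1.
\end{equation}
Indeed, take $\delta\in(0,\frac13)$ with $\tau(g)<1-3\delta$, and put
$\ell=e^{-2\delta\sigma(x)}$. Since $\sigma$ increases, Taylor's formula gives
$$|g'(x)|\leqslant\frac2\ell\max_{[x-\ell,x]}|g|+\frac\ell2\max_{[x-\ell,x]}|g''|
=O\big(e^{(1-\delta)\sigma(x)}\big).$$

{\it Step 4: the $u_j$ span $U_\up$.} If $f\in U_\up$, then $\int_R^xf=O(\sqrt x)$ by
the Cauchy--Schwarz inequality. So $\tau(\int_R^xf)\leqslant0$, and $\tau(f)<1$ by
(\ref{all}) and (\ref{lan}).

We show that every $f\in E$ with $\tau(f)<1$ is a combination of the $u_j$, by
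induction on the least $n$ with $(h-\lambda)^nf=0$. The case $n=0$ is trivial.
For $n\geqslant1$, two applications of (\ref{lan}) give $\tau(f'')<1$, whence
$\tau((h-\lambda)f)<1$. By induction $(h-\lambda)f=\sum c_ju_j$, so
$f=\sum c_ju_{j+1}+\alpha u+\beta v$ with constants $\alpha,\beta$. Finally
$\beta=0$, because $\tau(v)=1$. \done

\section{Invariance of admissibility under intertwining}

We begin with a single Darboux transformation. It is needed only near $+\infty$,
where by Lemma~2 it has no singularities.

\head{Lemma 4.} {\it Let: 1) $\lambda$ and $\mu$ be admissible for $V$ at $+\infty$;
2) $h\varphi=\mu\varphi$, $\varphi\not\equiv0$; 3) $\chi=-\varphi'/\varphi$ and
$r=\partial+\chi$, so that $h=r^tr+\mu$;
4) $\tilde h=rr^t+\mu=-\partial^2+\tilde V$. Then $\lambda$ is admissible for
$\tilde V$ at $+\infty$, and the spaces $U_\up$, $\tilde U_\up$ of $h$, $\tilde h$
for the value $\lambda$ satisfy $rU_\up\subset\tilde U_\up$ and
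$r^t\tilde U_\up\subset U_\up$.}

\head{Proof.} We have $V=\chi^2-\chi'+\mu$ and $\tilde V=\chi^2+\chi'+\mu$. Lemma~2,
applied to $\mu$, gives $\chi^2=(V-\mu)(1+o(1))$. With $p^2=V-\lambda$ we also have
$V-\mu=O(|p|^2)$. Hence $\chi=O(|p|)$ and $\chi'=o(|p|^2)$, and so
$$\tilde V-\lambda=p^2+2\chi'=p^2(1+o(1)),\qquad
\tilde V'=4\chi\chi'-V'=o(|p|^3).$$
Thus $\tilde V-\lambda$ has a square root $\tilde p=p(1+o(1))$, and (\ref{adm})
holds for $\tilde V$ and $\tilde p$ at large $x$ with $c/2$ in place of $c$.

Since $rh=\tilde hr$ and $r^t\tilde h=hr^t$, the operators $r$ and $r^t$ map the
spaces $E$ of the two Hamiltonians into each other. They preserve
normalizability at $+\infty$ by Lemma~3, because $\chi=O(|p|)=O(|\tilde p|)$. \done

\head{Lemma 5.} {\it Let: 1) (\ref{int}) hold; 2) $\lambda$ and all eigenvalues of
${\bf S}^+$ be admissible for $V_1$ at $+\infty$. Then: 1) $\lambda$ is admissible
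for $V_2$ at $+\infty$; 2) $q^-U^+_\up\subset U^-_\up$ and
$q^+U^-_\up\subset U^+_\up$; 3) $q^\pm q^\mp=P(h^\pm)$ on $E^\pm$.}

\head{Proof.} Elements of $E^\pm$ are determined by their values near $+\infty$.
So it suffices to prove the statements for smooth operators given on a half-line,
which we are free to shrink. We use induction on $N$. For $N=0$ we have $q^\pm=1$
and $h^+=h^-$.

For $N\geqslant1$, choose an eigenvector $\varphi\in\ker q^-$ of $h^+$, with
eigenvalue $\mu$, and form $r$ and $\tilde h$ as in Lemma~4 with $h=h^+$. Divide
$q^-$ on the right by $r$. The remainder is a function that annihilates $\varphi$,
so $q^-=sr$ with $s$ of order $N-1$. Then $(s\tilde h-h^-s)r=0$, and hence
$s\tilde h=h^-s$.

The operator $r$ maps $\ker q^-$ onto $\ker s$ with kernel $\mathbb C\varphi$.
Therefore $\tilde h$ has on $\ker s$ the characteristic polynomial
$\tilde P(z)=P(z)/(z-\mu)$. By Lemma~4, $\lambda$ and the roots of $\tilde P$ are
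admissible for $\tilde V$, so the induction hypothesis applies to $s$. Together
with Lemma~4 it gives 1) and 2). It also gives
$$q^+q^-=r^t\tilde P(\tilde h)r=r^tr\tilde P(h^+)=P(h^+),$$
$$q^-q^+=s(\tilde h-\mu)s^t=(h^--\mu)ss^t=P(h^-),$$
which is 3). \done

\section{Canonical bases and proof of the Index Theorem}

Let $k\geqslant0$ be the multiplicity of $\lambda$ as a root of $P$. Let
$Z^\pm=E^\pm\cap\ker q^\mp$ be the root subspace of $h^\pm$ in $\ker q^\mp$ for
$\lambda$, and put
$$a=\dim(Z^+\cap U^+_\up),\qquad b=\dim(Z^+\cap U^+_\dn).$$

\head{Lemma 6.} {\it Let: 1) (\ref{int}) hold, with an operator $q^-$ that cannot be
stripped off; 2) $\lambda$ and all eigenvalues of ${\bf S}^+$ be admissible for
$V_1$ at both infinities. Then:

1) $q^-U^+_\up=U^-_\up$ and $q^-U^+_\dn=U^-_\dn$;

2) $Z^+$ and $Z^-$ are chains of length $k$;

3) in any canonical basis of $Z^+$, exactly the first $a$ functions are
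normalizable at $+\infty$ and exactly the first $b$ at $-\infty$; for $Z^-$ the
corresponding numbers are $k-a$ and $k-b$.}

\head{Proof.} Let $X^\pm$ stand for one of the three pairs $E^\pm$, $U^\pm_\up$,
$U^\pm_\dn$. By Lemmas~3 and~5, $q^\mp X^\pm\subset X^\mp$, and $h^\pm-\lambda$ maps
$X^\pm$ onto itself with a kernel of dimension $2$, $1$, $1$ respectively. The
factors $h^\pm-\mu$ with $\mu\ne\lambda$ are invertible on $X^\pm$, because each
element is annihilated by a power of $h^\pm-\lambda$. So $P(h^\pm)$ maps $X^\pm$
onto itself with a kernel of dimension $2k$, $k$, $k$.

Now $q^-q^+=P(h^-)$ gives $q^-X^+=X^-$, which proves 1). Counting the kernel of
$q^+q^-=P(h^+)$ on $X^+$, we then get
$$\dim(Z^+\cap X^+)+\dim(Z^-\cap X^-)=2k,\ k,\ k\quad\mbox{respectively}.$$
As $\dim Z^+=k$, this says that
\begin{equation}\label{dual}
\dim Z^-=k,\qquad\dim(Z^-\cap U^-_\up)=k-a,\qquad\dim(Z^-\cap U^-_\dn)=k-b.
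\end{equation}

Suppose $Z^+$ had two Jordan cells. Then it would contain $\ker(h^+-\lambda)$. The
remainder of $q^-$ on right division by $h^+-\lambda$ would have order at most one
and annihilate two solutions with nonzero Wronskian, so it would vanish. Thus
$q^-=s(h^+-\lambda)$, and cancelling $h^+-\lambda$ in (\ref{int}) gives
$sh^+=h^-s$. This contradicts condition~1). Likewise, two cells in $Z^-$ would give
$q^+=s(h^--\lambda)=(h^+-\lambda)s$, and transposition leads to the same
contradiction. This proves 2). Statement 3) follows from (\ref{seg}) and
(\ref{dual}). \done

Thus a Jordan basis of $\ker q^\mp$ for $h^\pm$ contains exactly $k$ functions
$\varphi^\mp_0,\dots,\varphi^\mp_{k-1}$ belonging to $\lambda$, and they form a
canonical basis of $Z^\pm$. There are none if $\lambda$ is not an eigenvalue of
${\bf S}^+$.

\head{Theorem (Index Theorem).} {\it Let:

1) (\ref{int}) hold, with an operator $q^-$ that cannot be stripped off;

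2) $V_1\in K$, and $\lambda$ and all eigenvalues of ${\bf S}^+$ lie in
$\mathbb C\setminus(0,+\infty)$; or, more generally, all these numbers be
admissible for $V_1$ at both infinities;

3) $\nu_\pm=\dim(U^\pm_\up\cap U^\pm_\dn)$ be the algebraic multiplicity of
$\lambda$ for $h^\pm$;

4) $n_\pm$ count the functions $\varphi^\mp_j$ normalizable at both infinities, and
$n_0$ count the functions $\varphi^-_j$ (or $\varphi^+_j$) normalizable at exactly
one.

Then
$$\nu_+-n_+=\nu_--n_-,$$
and both sides vanish if $n_0>0$.}

\medskip
The first alternative in 2) is Theorem~3 of \cite{S}. We do not assume that
$\nu_\pm$ are finite: dimensions take values in $\{0,1,\dots,\infty\}$.

\head{Proof.} By Lemma~1, the conditions of Lemma~6 hold. Its statement 3) gives
\begin{equation}\label{n}
n_+=\min(a,b),\qquad n_-=k-\max(a,b),\qquad n_0=|a-b|,
\end{equation}
whichever bases are chosen and whichever of the two is used for $n_0$. We compute
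in two ways the dimension of
$$M=\{(f,g)\in U^+_\up\times U^+_\dn:\ q^-f=q^-g\}.$$
By statement 1) of Lemma~6, the map $(f,g)\mapsto q^-f$ sends $M$ onto
$U^-_\up\cap U^-_\dn$. Its kernel is $(Z^+\cap U^+_\up)\times(Z^+\cap U^+_\dn)$, so
\begin{equation}\label{M1}
\dim M=\nu_-+a+b.
\end{equation}
The map $(f,g)\mapsto f-g$ sends $M$ onto $Z^+\cap Y$, where $Y=U^+_\up+U^+_\dn$, and
its kernel has dimension $\nu_+$. We claim that
\begin{equation}\label{M2}
\dim M=\nu_++k.
\end{equation}
This is clear if $\nu_+=\infty$. For $\nu_+<\infty$ it suffices to show that $Y=E^+$.

Put $T=h^+-\lambda$, and let $f$ be the first function in a canonical basis of
$U^+_\up$ that is not in $U^+_\dn$. Then $Tf\in U^+_\dn=TU^+_\dn$, so $Tf=Tg$ for some
$g\in U^+_\dn$. The function $f-g\in Y$ lies in $\ker T$ but not in $U^+_\dn$.
Together with the formal eigenfunction in $U^+_\dn$ it spans $\ker T$. Hence
$\ker T\subset Y$. Since also $TY=Y$, induction gives $\ker T^n\subset Y$ for all
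$n$. This proves (\ref{M2}).

From (\ref{n})--(\ref{M2}) we obtain
$$\nu_+-n_+=\nu_-+a+b-k-\min(a,b)=\nu_--n_-.$$

Finally let $n_0>0$, say $a>b=n_+$; the other case is symmetric. By (\ref{seg}), the
subspaces $U^+_\up\cap U^+_\dn$ and $U^+_\up\cap Z^+$ of the chain $U^+_\up$ are spanned
by initial segments of lengths $\nu_+$ and $a$. Their intersection
$Z^+\cap U^+_\up\cap U^+_\dn$ has dimension $n_+$, by (\ref{seg}) applied to $Z^+$.
Thus $\min(\nu_+,a)=n_+<a$, and so $\nu_+=n_+$. \done

\head{Remark.} The second inequality in (\ref{K}) was used only to get
$V'=o(|V|^{3/2})$. Suppose a smooth potential has this property and satisfies
$|V|\to\infty$ and $|\arg V|\leqslant\theta<\pi$ at both infinities. Then every
$\lambda\in\mathbb C$ is admissible, because $p=\sqrt V\,(1+o(1))$ and
$\re\sqrt V\geqslant\sqrt{|V|}\cos(\theta/2)$. For such $V_1$ the Theorem holds with
no restriction on $\lambda$ or on the spectrum of ${\bf S}^+$. Subject to the
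condition on $V'$, this covers the leading behavior $\gamma x^{2n}(ix)^\epsilon$ with
$\gamma>0$, $n\geqslant1$, $|\epsilon|<2$, and in particular $V_1=ix^3$. The range
$|\epsilon|<1$ is the example of ``semihard'' non-Hermiticity to which the authors
of \cite{ACS} hoped to extend the theorem.

\end{document}
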